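\documentclass[a4paper,10pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{condition}{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathfrak H}
\newcommand{\FF}{\mathfrak F}
\newcommand{\DD}{\mathcal D}
\newcommand{\dd}{\mathrm d}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A short proof of a stochastic Trotter formula]{A short proof of a stochastic Trotter formula and of the scaling limit of the GRW model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D\"urr, Hinrichs and Kolb proved a Trotter formula with Poisson jump times for stochastic Schr\"odinger equations with unbounded coefficients, and deduced that the GRW collapse process converges to Di\'osi's process. We give a short proof of both results. The Fourier transform of the random product with respect to its own jump noise solves a deterministic linear equation exactly, and the convergence can be read off from this equation. The invariance and smoothness assumptions of the original Trotter formula are not needed.
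\end{abstract}
\maketitle

\section{Introduction}

In the collapse model of Ghirardi, Rimini and Weber (GRW, \cite{GRW}) a wave function follows the Schr\"odinger equation except at the points of a Poisson process of rate $\mu$. At each of these it is multiplied by a randomly centered Gaussian of width $1/\sqrt\alpha$ and normalized. In Di\'osi's model \cite{Diosi1,Diosi2} the localization acts at all times. One solves
\begin{equation}\label{Diosi}
 \dd\psi_t=-iH\psi_t\,\dd t+\sqrt\lambda\,\psi_t\,x\cdot\dd\xi_t-\frac\lambda2|x|^2\psi_t\,\dd t
\end{equation}
with a Wiener process $\xi$, normalizes the solution and weights the Wiener measure by $\|\psi_t\|^2$. The second model should arise from the first when the hits become frequent and weak \cite{Diosi1}:
\begin{equation}\label{scaling}
 \mu\to\infty,\qquad \alpha=2\lambda/\mu .
\end{equation}

D\"urr, Hinrichs and Kolb \cite{DHK} proved this by means of a stochastic Trotter formula in which both the Hamiltonian and the collapse operator may be unbounded (see \cite{Hinrichs} for a precursor). Bounded collapse operators had been treated in \cite{GOS}, and a diffusion limit of spontaneous localizations is also discussed in \cite{BM}. The recent works \cite{Kolokoltsov,Utkin} on limits of repeated measurements in infinite dimensions treat the diffusive case mainly for bounded coupling operators. The proof in \cite{DHK} expands the product into a telescopic sum, applies It\^o's formula to every summand, and controls a series of error terms with the help of moment and tail bounds for the Poisson process.

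We shall avoid this expansion. The random product is driven by a compound Poisson process, namely $\xi$ read on a Poisson clock. If we test the product against the characters of \emph{this} process, in place of those of $\xi$, the expectation can be computed exactly. It solves
\[
 u'=\bigl(-iH+\mu(e^{K/\mu}-1)\bigr)u ,
\]
where $K$ is a quadratic polynomial in the collapse operator. The corresponding transform of the limit equation is $u'=(-iH+K)u$. The Hamiltonian drops out of the difference of the two generators, and what remains is the scalar limit $\mu(e^{z/\mu}-1)\to z$.

Reducing a stochastic limit theorem to a deterministic one by exponential test vectors is a standard method in quantum probability \cite{LP,LS}. Closest to our argument is the work of Bouten and van Handel \cite{BvH}, who treat repeated unitary interactions at equidistant times by the Trotter--Kato theorem, under a core condition. The operators $\mu(e^{K/\mu}-1)$ are those of Hille's exponential formula, whose link with the Poisson process is classical \cite{Chung}; they also appear in Chernoff's proof of the Trotter formula \cite{Chernoff}. What we add is the choice of test functions that makes the reduction exact for random times, and a symmetry argument (Lemma \ref{lem}) showing that weak limits do not depend on these times. Apart from textbook material we use only the existence theorem of Mora and Rebolledo for the limit equation, which plays the same role in \cite{DHK}.

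Section 2 derives the scaling limit from the Trotter formula, and Section 3 proves the formula. The appendix deals with uniqueness of weak solutions.

\section{The scaling limit of the GRW process}

Let $(\Omega,\FF,\mathbb Q)$ be the product space carrying a $d$-dimensional Wiener process $\xi$ and an independent sequence $X=(X_1,X_2,\dots)$ of independent exponential variables with mean $1$. We write $\E$ for the expectation under $\mathbb Q$ and $(\FF_t)$ for the augmented filtration of $\xi$ alone. For $\mu>0$ put
\[
 T_k:=\frac{X_1+\dots+X_k}\mu,\qquad \kappa_\mu(t):=\max\{k\ge0:T_k\le t\},\qquad Z_k:=\xi_{k/\mu}-\xi_{(k-1)/\mu}.
\]
By the law of large numbers, $\kappa_\mu(t)/\mu\to t$ almost surely. We abbreviate $H_t:=e^{-itH}$ and $\widehat\chi:=\chi/\|\chi\|$, with $\widehat0:=0$. Scalar products are linear in the second argument.

Fix a unit vector $\phi_0\in L^2(\R^d)$; the physical case is $d=3$. Let $L(y)$ be multiplication by $(\alpha/\pi)^{d/4}e^{-\alpha|x-y|^2/2}$ and set
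\[
 \Psi_t(y_1,\dots,y_N):=H_{t-T_N}\,L(y_N)H_{X_N/\mu}\cdots L(y_1)H_{X_1/\mu}\,\phi_0,\qquad N=\kappa_\mu(t).
\]
Under the GRW law $\mathbb P_{\alpha,\mu}$ the collapse times are the $T_k$. Given these times, the centers $(Y_1,\dots,Y_N)$ of the collapses up to time $t$ have Lebesgue density $\|\Psi_t(y_1,\dots,y_N)\|^2$. The GRW wave function is $\phi^\mu_t:=\widehat\Psi_t(Y_1,\dots,Y_N)$.

For the Di\'osi process, let $\psi_t$ be the solution of \eqref{Diosi} with $\psi_0=\phi_0$. As recalled in Section 3, $\|\psi_t\|^2$ is a martingale. The process is $\phi_t:=\widehat\psi_t$ under the law $\mathbb P_\lambda$ that has density $\|\psi_t\|^2$ with respect to $\mathbb Q$ on $\FF_t$.

\begin{theorem}\label{thm:limit}
Let $H=-\frac12\Delta+V$, where the real function $V$ and its derivatives of first and second order are bounded. For all $t_1,\dots,t_n\ge0$, the law of $(\phi^\mu_{t_1},\dots,\phi^\mu_{t_n})$ under $\mathbb P_{2\lambda/\mu,\mu}$ converges weakly on $L^2(\R^d)^n$, as $\mu\to\infty$, to the law of $(\phi_{t_1},\dots,\phi_{t_n})$ under $\mathbb P_\lambda$.
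\end{theorem}

\begin{remark}
This is \cite[Theorem 1]{DHK}, and the representation in Step 1 below comes from that paper. Of Section 3 we need only Theorem \ref{thm:trotter}(b), whose proof uses neither compactness nor Lemma \ref{lem} nor the appendix.
\end{remark}

\begin{proof}
Assume $t_1\le\dots\le t_n$. For a bounded continuous function $F$ on $L^2(\R^d)^n$ put
\[
 \Phi(\chi_1,\dots,\chi_n):=F(\widehat\chi_1,\dots,\widehat\chi_n)\,\|\chi_n\|^2 .
\]
By definition, the Di\'osi expectation of $F$ is $\E\,\Phi(\psi_{t_1},\dots,\psi_{t_n})$.

\textbf{Step 1: GRW as a Trotter product.} Let $\psi^\mu_t$ be the product \eqref{product} below with $A=\sqrt\lambda\,x$ and $\psi=\phi_0$. By \eqref{scaling}, the variables $y_k:=\sqrt\lambda Z_k/\alpha$ are independent under $\mathbb Q$ with density $\rho(y)=(\alpha/\pi)^{d/2}e^{-\alpha|y|^2}$, and
\[
 L(y_k)=\rho(y_k)^{1/2}\,e^{\alpha x\cdot y_k-\alpha|x|^2/2}=\rho(y_k)^{1/2}\,e^{\sqrt\lambda\,x\cdot Z_k-\lambda|x|^2/\mu}.
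\]
Hence $\Psi_t(y_1,\dots,y_N)=\psi^\mu_t\prod_{k\le N}\rho(y_k)^{1/2}$. So $\widehat\Psi_t=\widehat\psi^\mu_t$, and, given the times, the GRW density of the centers is $\|\psi^\mu_t\|^2$ times the $\mathbb Q$-density of $(y_1,\dots,y_N)$. The GRW expectation of $F$ is therefore $\E\,\Phi(\psi^\mu_{t_1},\dots,\psi^\mu_{t_n})$.

\textbf{Step 2: Strong solutions.} We check the criterion \eqref{MR} for $R=1-\Delta+|x|^2$. This operator has compact resolvent and domain $\Dom(H)\cap\Dom(|x|^2)$, and every monomial of degree at most two in the $x_j,\partial_j$ is bounded relative to it. Let $\phi$ be a finite linear combination of Hermite functions. For $V=0$ the left-hand side of \eqref{MR} equals
\[
 \Bigl\langle\phi,\Bigl(i[H,R^2]-\frac\lambda2\sum_j[x_j,[x_j,R^2]]\Bigr)\phi\Bigr\rangle .
\]
The operator in parentheses is a polynomial of degree at most four in the $x_j,\partial_j$, so this is at most $C\|R\phi\|^2$. The potential adds at most $2\|R\phi\|\,\|RV\phi\|\le C'\|R\phi\|^2$, because $RV\phi=VR\phi-2\nabla V\cdot\nabla\phi-(\Delta V)\phi$. Thus Theorem \ref{thm:trotter}(b) applies, and $\E\|\psi^\mu_t-\psi_t\|^2\to0$ for every $t$.

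\textbf{Step 3: Normalization.} The function $\Phi$ is continuous at all points where $\chi_n=0$, and at all points where no $\chi_j$ vanishes. Since $\|\psi_t\|^2$ is a nonnegative martingale, $\psi_{t_j}=0$ implies $\psi_{t_n}=0$ almost surely. So $(\psi_{t_1},\dots,\psi_{t_n})$ is almost surely a point of continuity, and $\Phi(\psi^\mu_{t_1},\dots,\psi^\mu_{t_n})\to\Phi(\psi_{t_1},\dots,\psi_{t_n})$ in probability. These variables are dominated by $\|F\|_\infty\|\psi^\mu_{t_n}\|^2$, which converges in $L^1$. Hence the expectations converge.
\end{proof}

\section{The stochastic Trotter formula}

Let $H$ be a self-adjoint operator in a separable Hilbert space $\HH$, and let $A=(A_1,\dots,A_d)$ be self-adjoint operators whose spectral projections commute with each other. Put $A^2:=\sum_jA_j^2$ and $\DD:=\Dom(H)\cap\Dom(A^2)$. We consider
\begin{equation}\label{SSE}
 \dd\psi_t=G\psi_t\,\dd t+A\psi_t\cdot\dd\xi_t,\qquad\psi_0=\psi,\qquad G:=-iH-\tfrac12A^2\ \text{ on }\DD,
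\end{equation}
and the random product
\begin{equation}\label{product}
 \psi^\mu_t:=H_{t-T_N}\,J_NH_{X_N/\mu}\cdots J_1H_{X_1/\mu}\,\psi,\qquad J_k:=e^{Z_k\cdot A-A^2/\mu},\qquad N=\kappa_\mu(t).
\end{equation}

A \emph{weak solution} of \eqref{SSE} is an $(\FF_t)$-progressively measurable process with $\E\|\psi_t\|^2\le\|\psi\|^2$ such that, for every $\phi\in\DD$ and $t\ge0$, almost surely
\begin{equation}\label{weak}
 \langle\phi,\psi_t-\psi\rangle-\int_0^t\langle(iH-\tfrac12A^2)\phi,\psi_s\rangle\,\dd s-\int_0^t\langle A\phi,\psi_s\rangle\cdot\dd\xi_s=0 .
\end{equation}
A \emph{strong solution} is a continuous adapted process that satisfies \eqref{SSE} in $\HH$, with $\psi_t\in\DD$ almost surely and $\E\int_0^t(\|H\psi_s\|^2+\|A^2\psi_s\|^2)\,\dd s<\infty$ for all $t$.

\begin{condition}\label{cond}\leavevmode
\begin{enumerate}
\item[(D)] $\DD$ is dense in $\HH$.
\item[(S)] Equation \eqref{SSE} has a strong solution for a dense set of initial values.
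\end{enumerate}
\end{condition}

For a strong solution, $\|\psi_t\|^2$ is a local martingale by It\^o's formula, since $2\re\langle\phi,G\phi\rangle+\sum_j\|A_j\phi\|^2=0$ on $\DD$. Doob's inequality applied to \eqref{SSE} gives $\E\sup_{s\le t}\|\psi_s\|^2<\infty$, so it is a martingale. Under (S) the map $\psi\mapsto\psi_t$ therefore extends to a linear isometry $C_t:\HH\to L^2(\Omega,\HH)$, the \emph{solution flow}. By approximation, $C_t\psi$ is a weak solution and $\|C_t\psi\|^2$ is a martingale for every $\psi$. Without (S), the flow $C_t\psi:=\psi_t$ is defined whenever there is exactly one weak solution.

Mora and Rebolledo gave the following criterion for (S); see \cite{MR1}, or \cite[Theorem 2]{MR2} applied with an eigenbasis of $R$. \emph{Let $R\ge0$ be self-adjoint with compact resolvent and $\Dom(R)\subset\DD$. Suppose there are $a,b\ge0$ such that all finite linear combinations $\phi$ of eigenvectors of $R$ satisfy $A_j\phi\in\Dom(R)$ and}
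\begin{equation}\label{MR}
 2\re\langle R^2\phi,G\phi\rangle+\sum_j\|RA_j\phi\|^2\le a\bigl(\|R\phi\|^2+\|\phi\|^2+b\bigr).
\end{equation}
\emph{Then for every $\psi\in\Dom(R)$ equation \eqref{SSE} has a continuous adapted solution with $\psi_t\in\Dom(R)$ almost surely and $\sup_{s\le t}\E\|R\psi_s\|^2<\infty$ for all $t$.} By the closed graph theorem, such a solution is strong in our sense.

\begin{theorem}\label{thm:trotter}
Assume {\rm(D)} and let $\psi\in\HH$.
\begin{enumerate}
\item[(a)] Every sequence $\mu\to\infty$ has a subsequence along which $\psi^\mu_t$ converges weakly in $L^2(\Omega,\HH)$, for all $t\ge0$, to a weak solution of \eqref{SSE}. Consequently
\begin{equation}\label{formula}
 C_t\psi=\lim_{\mu\to\infty}\psi^\mu_t\qquad(t\ge0)
\end{equation}
holds weakly whenever the weak solution is unique. This is the case if the closure of $-iH+\frac12A^2$ is maximally accretive.
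\item[(b)] Under {\rm(S)}, formula \eqref{formula} holds in the norm of $L^2(\Omega,\HH)$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $d=1$ this contains \cite[Theorem 3]{DHK}. Condition (I) of that paper requires a dense subset of $\DD$ that is invariant under both partial flows, and a continuity property on a dense subset of $\Dom(H^2)\cap\Dom(A^4)$. Of this we keep only (D). The weak statement in \cite{DHK} presupposes a well-defined solution flow: the proof there identifies the limit by uniqueness, which is derived from maximal accretivity. Part (a) makes this explicit. Condition (II) of \cite{DHK} quotes the Mora--Rebolledo criterion (the arXiv version prints \eqref{MR} without $2\re$ and without the $R$ in front of $A$). It is imposed there in order to have strong solutions, which is our (S).
\end{remark}

\begin{proof}
For $c\in\R^d$ consider the following functions of $A$:
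\[
 K_c:=-\tfrac12A^2+ic\cdot A-\tfrac12|c|^2,\qquad K^\mu_c:=\mu\bigl(e^{K_c/\mu}-1\bigr).
\]
Their adjoints are $K_{-c}$ and $K^\mu_{-c}$. For $\re z\le0$ we have $|e^z|\le1$ and $|e^z-1|\le|z|$. By the spectral theorem, $K^\mu_c$ is therefore bounded, $\re K^\mu_c\le0$, and
\begin{equation}\label{K}
 \|K^\mu_c\phi\|\le\|K_c\phi\|,\qquad\lim_{\mu\to\infty}K^\mu_c\phi=K_c\phi\qquad(\phi\in\Dom(A^2)).
\end{equation}
The Gaussian integral $\E e^{z\cdot Z_k}=e^{z\cdot z/(2\mu)}$, $z\in\mathbb C^d$, gives
\begin{equation}\label{gauss}
 \E\|J_k\phi\|^2=\|\phi\|^2,\qquad\E\bigl[e^{ic\cdot Z_k}J_k\phi\bigr]=e^{K_c/\mu}\phi\qquad(\phi\in\HH).
\end{equation}
In particular $\E(\|\psi^\mu_t\|^2\mid X)=\|\psi\|^2$.

\textbf{Step 1: The transform of the product.} Let $f:[0,\infty)\to\R^d$ be a left-continuous step function with finitely many jumps, and put
\[
 e_t:=\exp\Bigl(i\int_0^tf(s)\cdot\dd\xi_s\Bigr),\qquad e^\mu_t:=\exp\Bigl(i\sum_{k=1}^{\kappa_\mu(t)}f(T_k)\cdot Z_k\Bigr),\qquad u^\mu(t):=\E[e^\mu_t\psi^\mu_t].
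\]
As $f$ varies, the $e_t$ form a total set in $L^2(\FF_t)$, by uniqueness of the Fourier transform. Each $e_t$ is a continuous function of finitely many values $\xi_s$, and $e^\mu_t$ is the same function of the values $\xi_{\kappa_\mu(s)/\mu}$. Hence $e^\mu_t\to e_t$ almost surely, and
\begin{equation}\label{clock}
 \bigl\|\E[e_t\psi^\mu_t]-u^\mu(t)\bigr\|\le\|\psi\|\,\bigl(\E|e_t-e^\mu_t|^2\bigr)^{1/2}\longrightarrow0 .
\end{equation}
To compute $u^\mu(t)$, average first over the $Z_k$ by \eqref{gauss}, and then over the Poisson times:
\[
 u^\mu(t)=e^{-\mu t}\sum_{N\ge0}\mu^N\int_{0<s_1<\dots<s_N<t}H_{t-s_N}\,e^{K_{f(s_N)}/\mu}H_{s_N-s_{N-1}}\cdots e^{K_{f(s_1)}/\mu}H_{s_1}\psi\;\dd s_1\cdots\dd s_N .
\]
This is the Dyson series for the bounded perturbation $\mu e^{K_{f(s)}/\mu}$ of $-iH-\mu$. Thus
\begin{equation}\label{dyson}
 H_{-t}u^\mu(t)=\psi+\int_0^tH_{-s}K^\mu_{f(s)}u^\mu(s)\,\dd s .
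\end{equation}

\textbf{Step 2: The transform of the equation.} Let $\psi_t$ be any $(\FF_t)$-progressively measurable process with $\E\|\psi_t\|^2\le\|\psi\|^2$, and put $u(t):=\E[e_t\psi_t]$. We claim that $\psi_t$ is a weak solution if and only if
\begin{equation}\label{ode}
 \langle\phi,u(t)-\psi\rangle=\int_0^t\langle(iH+K_{-f(s)})\phi,u(s)\rangle\,\dd s\qquad\text{for all }f,\ \phi\in\DD,\ t\ge0 .
\end{equation}
Denote the left-hand side of \eqref{weak} by $\delta_t\in L^2(\FF_t)$, and let $\gamma_t:=\exp(\frac12\int_0^t|f|^2\dd s)$. The martingale $\gamma_te_t=1+i\int_0^t\gamma_se_sf(s)\cdot\dd\xi_s$ is bounded on bounded time intervals, so the It\^o isometry gives
\[
 \gamma_t\,\E[e_t\delta_t]=\langle\phi,\gamma_tu(t)-\psi\rangle-\int_0^t\bigl\langle(iH-\tfrac12A^2-if(s)\cdot A)\phi,\gamma_su(s)\bigr\rangle\,\dd s .
\]
By the product rule, the right-hand side vanishes identically exactly when \eqref{ode} holds. Since the $e_t$ are total, the claim follows.

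\textbf{Step 3: Proof of (b).} The maps $\psi\mapsto\psi^\mu_t$ and $C_t$ are isometries, so we may assume that $\psi_t=C_t\psi$ is a strong solution. As $H$ and $A^2$ are closed, $u(s)\in\DD$ for almost all $s$, and $Hu$ and $A^2u$ are locally integrable. Now \eqref{ode} says that $u$ is absolutely continuous with $u'=(-iH+K_f)u$. So $u$ satisfies \eqref{dyson} with $K$ in place of $K^\mu$. The difference $w:=u-u^\mu$ has norm at most $2\|\psi\|$. Differentiating $\|H_{-s}w(s)\|^2$ and using $\re K^\mu_c\le0$, we obtain
\[
 \|w(t)\|^2=2\re\int_0^t\bigl\langle w,K^\mu_fw+(K_f-K^\mu_f)u\bigr\rangle\,\dd s\le4\|\psi\|\int_0^t\bigl\|(K_{f(s)}-K^\mu_{f(s)})u(s)\bigr\|\,\dd s .
\]
This tends to $0$ by \eqref{K} and dominated convergence. Together with \eqref{clock}, it shows that $\E[e_t(\psi^\mu_t-\psi_t)]\to0$ for every $f$. By totality and boundedness, $\E\langle\eta,\psi^\mu_t-\psi_t\rangle\to0$ for every $\FF_t$-measurable $\eta\in L^2(\Omega,\HH)$. We take $\eta=\psi_t$ and conclude, as in \cite{DHK}, from the equality of the norms:
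\[
 \E\|\psi^\mu_t-\psi_t\|^2=2\|\psi\|^2-2\re\E\langle\psi_t,\psi^\mu_t\rangle\longrightarrow0 .
\]

\textbf{Step 4: Proof of (a).} For $\phi\in\DD$, pairing \eqref{dyson} with $H_{-t}\phi$ and using the product rule gives
\begin{equation}\label{odemu}
 \langle\phi,u^\mu(t)-\psi\rangle=\int_0^t\langle(iH+K^\mu_{-f(s)})\phi,u^\mu(s)\rangle\,\dd s .
\end{equation}
By \eqref{K} the integrand is bounded uniformly in $s$ and $\mu$, so the functions $\langle\phi,u^\mu(\cdot)\rangle$ have a common Lipschitz constant. Choose a subsequence along which $\psi^\mu_t$ converges weakly for all rational $t$. By \eqref{clock}, $\langle\phi,u^\mu(t)\rangle$ converges for rational $t$, and hence for all $t$.

Now fix any $t$. By \eqref{clock} again, all weak limit points $\eta$ of $\psi^\mu_t$ along the subsequence give the same values $\E[e_t\langle\phi,\eta\rangle]$. They are $\FF_t$-measurable by Lemma \ref{lem} below, so they coincide. Thus $\psi^\mu_t$ converges weakly to an $\FF_t$-measurable $\psi_t$ with $\E\|\psi_t\|^2\le\|\psi\|^2$. The map $t\mapsto\psi_t\in L^2(\Omega,\HH)$ is measurable, being a pointwise weak limit of measurable maps into a separable space, so it has a progressively measurable version. Finally, $u^\mu(s)\to u(s)=\E[e_s\psi_s]$ weakly in $\HH$, and \eqref{K} and bounded convergence turn \eqref{odemu} into \eqref{ode}. By Step 2, $\psi_t$ is a weak solution. The assertion about uniqueness is proved in the appendix.
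\end{proof}

The last step used the following fact.

\begin{lemma}\label{lem}
For fixed $t$, every weak limit point $\eta$ of $\psi^\mu_t$ in $L^2(\Omega,\HH)$, as $\mu\to\infty$, is $\FF_t$-measurable.
\end{lemma}

\begin{proof}
We may assume $t>0$. Fix $m\in\mathbb N$. The event $B_\mu:=\{m\le\kappa_\mu(t)\le\mu(t+1/m)\}$ has probability tending to $1$. On $B_\mu$ let $\eta^\mu$ be the product \eqref{product} with the factors $J_kH_{X_k/\mu}$, $k\le m$, deleted, and put $\eta^\mu:=0$ elsewhere. Conditioning on $X$ and using \eqref{gauss}, we get
\[
 \E\|\psi^\mu_t-\eta^\mu\|^2\le\mathbb Q(B_\mu^c)\,\|\psi\|^2+\E\|\psi^\mu_{T_m}-\psi\|^2 .
\]
The last term also tends to $0$, because $\E\|\psi^\mu_{T_m}\|^2=\|\psi\|^2$ and
\[
 \E\psi^\mu_{T_m}=\bigl(e^{-A^2/(2\mu)}(1+iH/\mu)^{-1}\bigr)^m\psi\longrightarrow\psi .
\]
So $\eta$ is a weak limit point of $\eta^\mu$. Now $\eta^\mu$ is symmetric in $X_1,\dots,X_m$, which enter only through their sum, and it depends on $\xi$ only up to time $t+1/m$. These two properties define a closed subspace of $L^2(\Omega,\HH)$, so $\eta$ has them for every $m$. By the Hewitt--Savage zero-one law, applied for almost every fixed path $\xi$, the vector $\eta$ does not depend on $X$. It is therefore measurable with respect to $\bigcap_m\FF_{t+1/m}=\FF_t$.
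\end{proof}

\section*{Appendix: Uniqueness of weak solutions}

Uniqueness under maximal accretivity, and its proof by Laplace transform, are due to Holevo \cite{Holevo}. Since the test functions $e_t$ are bounded, we do not need the stopping argument in the appendix of \cite{DHK}.

Let $M:=-iH+\frac12A^2$ on $\DD$ have maximally accretive closure, so that $(r+M)\DD$ is dense for every $r>0$. Given $c\in\R^d$ and $p>0$, put $r:=p+\frac12|c|^2$. For $\phi\in\DD$,
\[
 \|\phi\|\,\|(r+M)\phi\|\ge r\|\phi\|^2+\tfrac12\langle\phi,A^2\phi\rangle\ge\sqrt{2r}\,\|\phi\|\,\langle\phi,A^2\phi\rangle^{1/2}.
\]
Hence $(r+M)\phi\mapsto ic\cdot A\phi$ extends to an operator $S$ on $\HH$ with $\|S\|\le|c|/\sqrt{2r}<1$. It follows that
\[
 (p-iH-K_{-c})\DD=(1+S)(r+M)\DD\quad\text{is dense in }\HH .
\]

Let $\psi^1_t$ and $\psi^2_t$ be weak solutions with the same initial value. Then $u(t):=\E[e_t(\psi^1_t-\psi^2_t)]$ is bounded and satisfies \eqref{ode} with $\psi=0$. We show $u\equiv0$ by induction on the number of jumps of $f$. Let $s_0$ be the last jump, or $s_0=0$ if there is none, and let $f=c$ on $(s_0,\infty)$. We have $u=0$ on $[0,s_0]$: this is trivial if $s_0=0$, and otherwise $f$ agrees there with a function having fewer jumps. So \eqref{ode} holds with $f$ replaced by the constant $c$, and its Laplace transform reads
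\[
 \Bigl\langle(p-iH-K_{-c})\phi,\int_0^\infty e^{-ps}u(s)\,\dd s\Bigr\rangle=0\qquad(\phi\in\DD,\ p>0).
\]
By the density just shown, the integral vanishes for all $p>0$. As $\langle\phi,u(\cdot)\rangle$ is continuous, $u\equiv0$. Since the $e_t$ are total, $\psi^1_t=\psi^2_t$ almost surely. With $p$ large, the same argument covers solutions whose second moments grow exponentially.

\end{document}
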